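# Spin Sutherland models and their Poisson–Lie analogues are isomorphic, and integrable on every symplectic leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér conjectured that the Poisson–Lie analogue of the spin Sutherland model of a compact simple Lie group is integrable on every symplectic leaf of its singular phase space. We prove the conjecture, compute the rank on each leaf, and prove Liouville integrability on each leaf with globally defined analytic integrals. We also show that the Poisson–Lie model is globally isomorphic to the ordinary one, by an explicit map built from the connection matrix of a Fuchsian equation. The superintegrability argument extends to all strata of the moduli spaces of flat connections on surfaces.

## 1. Introduction

### The models

As in [F], let $G$ be compact, connected and simply connected, with simple Lie algebra $\mathfrak g$. Fix an embedding $G\subset \mathrm U(n)$, the standard one if $G=\mathrm{SU}(n)$. Put
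$$\mathfrak p=i\mathfrak g,\qquad \mathfrak P=\exp\mathfrak p,\qquad (a|b)=\operatorname{Im}\operatorname{tr}(ab).$$
The spaces $\mathfrak g$ and $\mathfrak p$ are isotropic and dual to each other. Using the Killing form instead would rescale all brackets by one constant.

There are two master phase spaces:

* the cotangent bundle $M_0=G\times\mathfrak p$, with points $(g,x)$, on which we put $y=g^{-1}xg$ and $m=y-x$;
* the Heisenberg double $M_1=G\times\mathfrak P$, with points $(g,L)$, on which we put $\tilde L=g^{-1}Lg$.

The group $G$ acts on both by conjugation, and each $C^\infty(M_i)^G$ is a Poisson algebra (see §2). The Hamiltonians $\mathcal H_0$ and $\mathcal H_1$ are the smooth invariant functions of $x$ and of $L$. The integrals $\mathcal F_0$ and $\mathcal F_1$ are the smooth invariant functions of $(x,y)$ and of $(L,\tilde L)$. The system on $M_0/G$ is the spin Sutherland model. The system on $M_1/G$ is its Poisson–Lie analogue, of Ruijsenaars–Schneider type.

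The quotients are singular. Their *leaves* are the orbits of the flows of all invariant Hamiltonians, and depend only on the Poisson algebra. The leaves of $M_0/G$ are the connected components of the orbit-type strata of $m^{-1}(\mathcal O)/G$, where $\mathcal O$ runs over the adjoint orbits [SL, OR].

Let $\mathcal H\subset\mathcal F$ be Poisson algebras such that $\{\mathcal H,\mathcal F\}=0$ and the flows of $\mathcal H$ are complete. Both pairs above have these properties. Following [F], the pair is *integrable on a leaf $S$* if
$$\operatorname{rk}\mathcal H+\operatorname{rk}\mathcal F=\dim S$$
on a dense open subset of $S$. Here $\operatorname{rk}$ is the dimension of the span of the differentials on $S$. The system is *Liouville integrable* if $\operatorname{rk}\mathcal H=\frac12\dim S$, and *superintegrable* if the rank is smaller.

### What was known

Reshetikhin [Re] proved superintegrability of the spin Calogero–Moser–Sutherland system on generic leaves. Fehér [F] proved it on the principal stratum of $M_1/G$ and on generic leaves. He conjectured integrability on every leaf [F, Remark 4.10], and noted that the question was open for $M_0/G$ too. Fehér and Fairon [FF] treated all leaves of a dense open subset.

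Singular strata have been treated for $M_0$ in type A. Chen, Jiang, Reshetikhin and Xiao [CJRX] did so for $\mathrm{SU}(3)$. Ma and Zhang [MZ] did so for $\mathrm{SU}(n)$, over a dense open set of simple spectra. Li and Nie [LN] proved Liouville integrability of complex spin Calogero–Moser systems on generic leaves.

### Results

For $x,y\in\mathfrak p$, let $Y(t)$ be the solution of
$$Y'=\frac i\pi\,\frac{x+e^ty}{1+e^t}\,Y \tag{1}$$
with $e^{-itx/\pi}Y(t)\to1$ as $t\to-\infty$. Define
$$\Phi(x,y)=\lim_{t\to+\infty}e^{-ity/\pi}Y(t)\in G .$$
This is a Knizhnik–Zamolodchikov associator, evaluated on matrices.

**Theorem A (the two models are isomorphic).** *The map*
$$R:M_0\to M_1,\qquad R(g,x)=\big(g\,\Phi(x,g^{-1}xg),\ e^{2x}\big)$$
*is a $G$-equivariant real-analytic diffeomorphism. The pullback $R^*:C^\infty(M_1)^G\to C^\infty(M_0)^G$ is an isomorphism of Poisson algebras. It maps $\mathcal H_1$ onto $\mathcal H_0$ and $\mathcal F_1$ onto $\mathcal F_0$. At corresponding points, $L\tilde L^{-1}$ is conjugate to $e^{-2m}$.*

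In [F] the two models are related by a scaling limit. Theorem A relates them exactly. For example, the Hamiltonian $\operatorname{tr}L$ becomes the member $\operatorname{tr}e^{2x}$ of the Sutherland hierarchy.

Let $S$ be a leaf of $M_0/G$, or the corresponding leaf of $M_1/G$. Let $(g,x)$ represent a point of $S$, and let $H\subset G$ be its stabilizer. Define:

* $\mathfrak l=\mathfrak g^H$, the subalgebra fixed by $H$;
* $\mathfrak z=\mathfrak l\cap\operatorname{Lie}H$, the Lie algebra of the centre of $H$;
* $\mathfrak i$, the sum of the simple ideals of $\mathfrak l$ that do not commute with $m$.

**Theorem B (Fehér's conjecture).** *The pairs $(\mathcal H_i,\mathcal F_i)$, $i=0,1$, are integrable on every leaf $S$. Moreover,*
$$\dim S=2\dim\mathfrak z+\dim[\mathfrak l,m],\qquad \operatorname{rk}\mathcal H_i=\dim\mathfrak z+\operatorname{rank}\mathfrak i ,$$
*the second equality holding on a dense open subset of $S$. The algebra $\mathcal H_i$ alone is Liouville integrable on $S$ exactly when each simple ideal of $\mathfrak i$ is some $\mathfrak{su}(k+1)$ in which the orbit of the component of $m$ is $\mathbb{CP}^k$. On all other leaves the system is superintegrable.*

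In particular, the rank is $\operatorname{rank}G$ on every leaf of the principal stratum.

Let $\mathcal G_0\subset\mathcal F_0$ be the algebra generated by the functions $f(x+zm)$, where $f\in\mathbb R[\mathfrak p]^G$ and $z\in\mathbb R$. Let $\mathcal G_1\subset\mathcal F_1$ correspond to it under $R$. The functions with $z=0$ generate the Hamiltonians.

**Theorem C (Liouville integrability).**

*(a) The algebra $\mathcal G_i$ is Poisson commutative and has generic rank $\frac12\dim S$ on every leaf $S$. Every submanifold of $S$ on which $\mathcal G_i$ is constant is isotropic. A dense open subset of $S$ is a union of compact Liouville tori.*

*(b) For $G=\mathrm{SU}(n)$, the polynomials $\operatorname{tr}(L+z\tilde L)^k$, with $z\in\mathbb R$ and $k\ge1$, Poisson commute and have generic rank $\frac12\dim S$ on every leaf $S$ of $M_1/G$.*

The first assertion of Theorem B comes from a general statement.

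**Theorem D.**

*(a) Let a compact connected group $U$ act on a symplectic manifold $M$ with equivariant moment map $\mu$, and let $K\subset U$ be a closed subgroup. Put $\mathcal H=\mu^*C^\infty(\mathfrak u^*)^U$. Let $\mathcal F$ be generated by $C^\infty(M)^U$ and $\mu^*C^\infty(\mathfrak u^*)^K$. Then $(\mathcal H,\mathcal F)$ is integrable on every leaf of $M/K$.*

*(b) Cut a compact connected oriented surface $\Sigma$ along a nonempty finite family of disjoint simple closed curves. Let $\mathcal H$ consist of the functions of the conjugacy classes of the holonomies along these curves. Let $\mathcal F$ consist of the functions pulled back from the moduli space of flat $G$-connections on the cut surface. Then $(\mathcal H,\mathcal F)$ is integrable on every leaf of the moduli space of flat $G$-connections on $\Sigma$.*

Generic versions of (a) appear in [BJ, FF, F2], and generic versions of (b) in [AR, FF]. We do not claim the stronger stratified axioms of [CJRX], which can fail on the full phase space [MZ].

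**Sources of ideas.** Poisson–Lie and ordinary reductions are compared by Moser-type arguments in [Al, AMW]. Alekseev and Malkin [AM] used flat connections with a reflection symmetry on the three-holed sphere to identify reduced triple products of coadjoint orbits with those of dressing orbits. Theorem A builds on that idea. What it adds is one analytic formula on the whole phase space, covering the angle variables and all strata at once. The contour integral in §3 is in the spirit of the proofs that monodromy maps are symplectic [Hi, Kr]. The flag argument in §5 is inspired by the proof that the global nilpotent cone is isotropic [Gi]. The determinantal curves behind Theorem C(b) occur in Speyer's work on Horn's problem [Sp].

## 2. A common formula for the two brackets

We write $\delta$ for the derivative along a tangent vector. A tangent vector is a pair $(u,X)\in\mathfrak g\times\mathfrak p$, where $u=\delta g\,g^{-1}$ and
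$$\delta x=X\ \text{ on }M_0,\qquad \delta L=XL+LX\ \text{ on }M_1 .$$
Define a map $\tau:\mathfrak g\to\mathfrak p$, skew for $(\cdot|\cdot)$, by
$$\tau=\operatorname{ad}x\ \text{ on }M_0,\qquad \tau=\frac{\operatorname{Ad}_L-1}{\operatorname{Ad}_L+1}\ \text{ on }M_1 .$$
In both cases, conjugation by $\beta\in\mathfrak g$ gives the tangent vector $(\beta-\operatorname{Ad}_g\beta,\,-\tau\beta)$. Define $\tilde X$ and $\tilde\tau$ in the same way from $y$ or $\tilde L$. Then
$$\tilde X=\operatorname{Ad}_g^{-1}(X+\tau u).$$

For a function $F$, write $dF=(u|b_F)+(X|a_F)$ with $a_F\in\mathfrak g$ and $b_F\in\mathfrak p$. Put $\tilde b_F=\operatorname{Ad}_g^{-1}b_F$. The covector $dF$ annihilates the tangent space $\mathfrak o$ of the $G$-orbit if and only if
$$\tilde b_F=b_F+\tau a_F. \tag{2}$$

**Lemma 1.** *On both $M_0$ and $M_1$, invariant functions satisfy*
$$\{F,F'\}=(\tau a_F|a_{F'})+(b_F|a_{F'})-(b_{F'}|a_F). \tag{3}$$

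*Proof.* On $M_0$ this is the canonical bracket. On $M_1$ the bracket is given by [F, Proposition 3.2]:
$$\{F,F'\}=(D_2F|(D_2F')_{\mathfrak g})-(\operatorname{Ad}_gD_1'F|D_1F')+(D_1F|D_2F')-(D_1F'|D_2F).$$
Here $\mathfrak g^{\mathbb C}=\mathfrak g\oplus\mathfrak b$ is the Iwasawa decomposition into isotropic subalgebras. The symbols $D_1,D_1'$ are the $\mathfrak b$-valued left and right derivatives in $g$. For $Z\in\mathfrak g^{\mathbb C}$, the number $(Z|D_2F)$ is the derivative along $\delta L=ZL+LZ^\dagger$.

Let $\rho:\mathfrak p\to\mathfrak g$ be the projection along $\mathfrak b$. It is skew because $\mathfrak b$ is isotropic. We have
$$D_1F=b_F-\rho b_F,\qquad D_1'F=\tilde b_F-\rho\tilde b_F,\qquad D_2F=a_F+\tau a_F .$$
Substitution gives the right side of (3) plus
$$\big(b_F+\tau a_F\,\big|\,\rho(b_{F'}+\tau a_{F'})\big)-(\tilde b_F|\rho\tilde b_{F'}).$$
This vanishes by (2). ∎

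For matrix-valued 1-forms, put
$$(\alpha\wedge\beta)(v,v')=(\alpha(v)|\beta(v'))-(\alpha(v')|\beta(v)).$$
Thus $(\alpha\wedge\beta)=-(\beta\wedge\alpha)$. We define $\operatorname{tr}(\alpha\wedge\beta)$ likewise, without taking the imaginary part.

The bivector (3) sends $dF$ to the vector $(a_F,\,-b_F-\tau a_F)$. It is the inverse of the nondegenerate 2-form
$$\omega_i=(u\wedge X)+\tfrac12(u\wedge\tau u)\quad\text{on }M_i. \tag{4}$$
We do not need $\omega_1$ to be closed. By (2), the $\omega_i$-orthogonal of $\mathfrak o$ is $W_i=\{\tilde X=X\}$, and
$$2\omega_i=\big(u\wedge(X+\operatorname{Ad}_gX)\big)\quad\text{on }W_i. \tag{5}$$
Note that $W_0=\{\delta m=0\}$. The bracket of two invariant functions at a point is the bracket of their differentials on the symplectic vector space $W_i/(W_i\cap\mathfrak o)$.

Finally, for $F\in\mathcal F_i$ write $dF=(X|\alpha_F)+(\tilde X|\tilde\alpha_F)$. Then $a_F=\alpha_F+\operatorname{Ad}_g\tilde\alpha_F$ and $b_F=-\tau\operatorname{Ad}_g\tilde\alpha_F$. So (3) becomes
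$$\{F,F'\}=(\tau\alpha_F|\alpha_{F'})-(\tilde\tau\tilde\alpha_F|\tilde\alpha_{F'}). \tag{6}$$

## 3. Proof of Theorem A

### 3.1. The Fuchsian equation

Let $x,y\in\mathfrak p$ be arbitrary, and put $m=y-x$, $a=ix/\pi$, $b=iy/\pi$. Write (1) as $Y'=AY$. We consider it on the strip $D=\{0\le\operatorname{Im}t\le\pi\}$ with the point $i\pi$ removed.

In the variable $e^t$ the equation is Fuchsian, with singular points $0,-1,\infty$. Its residues are anti-Hermitian, hence non-resonant. So there are unique solutions with local forms
$$Y_-=h_-(e^t)\,e^{ta},\qquad Y_+=h_+(e^{-t})\,e^{tb},\qquad Y_*=h_*(w)\,w^{im/\pi}.$$
Here $w=t-i\pi$ and $-\pi\le\arg w\le0$. Each $h$ is holomorphic near $0$, satisfies $h(0)=1$, and is jointly real-analytic in its argument and in $(x,y)$.

On $\partial D$ we have $A\in\mathfrak g$, so transport along boundary intervals lies in $G$. For small $w,w_0>0$ this gives
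$$h_*(w)\,(w/w_0)^{im/\pi}\,h_*(w_0)^{-1}\in G.$$
Let $w_0\to0$ along a sequence for which the middle factor converges. We obtain $h_*(w)\in G$. The same argument applies to $h_\pm$. By analytic continuation, each $h$ is $G^{\mathbb C}$-valued, and is $G$-valued for small real arguments of either sign.

It follows that $Y_-=Y_+\Phi$, where $\Phi\in G$ is the matrix defined in §1. Define $c\in G^{\mathbb C}$ by $Y_*=Y_-c$. Both $\Phi$ and $c$ are analytic and $G$-equivariant in $(x,y)$.

For any solution $Y$, the matrix $(Y^\dagger Y)^{-1}$ is constant on each of the three boundary intervals. The local forms give these values:

| | $\mathbb R$ | $i\pi+\mathbb R_{<0}$ | $i\pi+\mathbb R_{>0}$ |
|---|---|---|---|
| $Y_-$ | $1$ | $L:=e^{2x}$ | $\tilde L:=\Phi^{-1}e^{2y}\Phi$ |
| $Y_*$ | $(c^\dagger c)^{-1}$ | $e^{-2m}$ | $1$ |

Comparing the two rows, we find
$$L=c\,e^{-2m}c^\dagger,\qquad \tilde L=cc^\dagger,\qquad L\tilde L^{-1}=c\,e^{-2m}c^{-1}. \tag{7}$$

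### 3.2. The map $R$ is a diffeomorphism

**Lemma 2.** *The map $\bar R:(x,y)\mapsto(L,\tilde L)$ is an equivariant analytic diffeomorphism $\mathfrak p^2\to\mathfrak P^2$.*

*Proof.* The map is proper, because $L$ and $\tilde L$ have the spectra of $e^{2x}$ and $e^{2y}$. The target is simply connected. So it suffices to show that the differential is injective.

Suppose $\delta L=\delta\tilde L=0$. Then $\delta x=0$. By the table, the holomorphic function $\xi=\delta Y_-\,Y_-^{-1}$ is anti-Hermitian on $\partial D\setminus\{i\pi\}$. The local forms show that:

* $\xi\to0$ as $\operatorname{Re}t\to-\infty$;
* $\xi=O(|t|)$ as $\operatorname{Re}t\to+\infty$;
* $\xi=O(|\log w|)$ near $i\pi$.

Schwarz reflection in both boundary lines extends $\xi$ to a $2\pi i$-periodic function, whose isolated singularities are removable. The extension is entire, grows at most linearly, and tends to $0$ at $-\infty$. Hence $\xi=0$. Therefore $\delta A=\xi'-[A,\xi]=0$, and so $\delta y=0$. ∎

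If $y=g^{-1}xg$ and $g_1=g\Phi$, then $g_1^{-1}Lg_1=\Phi^{-1}e^{2y}\Phi$. So the two meanings of $\tilde L$ agree.

Given $(g_1,L)\in M_1$, put $(x,y)=\bar R^{-1}(L,\,g_1^{-1}Lg_1)$ and $g=g_1\Phi(x,y)^{-1}$. Then $g^{-1}e^{2x}g=e^{2y}$, so this is an analytic inverse of $R$. Clearly $R^*\mathcal H_1=\mathcal H_0$, and Lemma 2 gives $R^*\mathcal F_1=\mathcal F_0$. It remains to compare the brackets.

### 3.3. An identity of 2-forms

Fix a point of $M_0$. In this subsection all forms are restricted to $W_0=\{\delta m=0\}$, so that $\delta A=\delta a=\delta b$. Put
$$u_1=\delta g_1\,g_1^{-1},\qquad \gamma=\delta c\,c^{-1},\qquad \gamma_1=\delta(g_1c)(g_1c)^{-1}=u_1+\operatorname{Ad}_{g_1}\gamma .$$

**Lemma 3.** *On $W_0$ we have $2\omega_0=\big(\gamma_1\wedge(\gamma-u_1)\big)$.*

*Proof.* Put $\xi=\delta Y_*\,Y_*^{-1}$ and $\eta(t)=\operatorname{tr}(\xi\wedge\delta a)$. Near $i\pi$ we have $\xi=\delta h_*\,h_*^{-1}$, so $\eta$ is holomorphic on all of $D$.

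Define $\xi_\pm$ and $\eta_\pm$ in the same way from the asymptotic models of $Y_*$, namely
$$Y^0_-=e^{ta}c,\qquad Y^0_+=e^{tb}\Phi c=g^{-1}e^{ta}g_1c .$$
The functions $\eta_\pm$ are entire, and $\eta-\eta_\pm$ decays exponentially as $\operatorname{Re}t\to\pm\infty$ in $D$.

*The upper line.* On $\operatorname{Im}t=\pi$, each of $Y_*,Y_+^0,Y_-^0$ has $Y^\dagger Y$ equal to $1$ or $e^{2m}$. Both have zero variation. So $\xi$ and $\xi_\pm$ are $\mathfrak g$-valued there, and $\operatorname{Im}\eta=\operatorname{Im}\eta_\pm=0$.

*The lower line.* On $\mathbb R$, each of the three functions has the form $k(t)c$ with $k(t)\in G$. Put $\vartheta=k^{-1}\delta k$. Then $\vartheta'=\operatorname{Ad}_k^{-1}\delta a$, so $\operatorname{Im}\eta=(\gamma\wedge\vartheta')$. The same holds for $\eta_\pm$ and $\vartheta_\pm$.

We have $\vartheta_-(0)=0$ and $\vartheta_+(0)=\Phi^{-1}\delta\Phi$, while $\vartheta-\vartheta_\pm\to0$ at $\pm\infty$. Hence, as $T\to\infty$,
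$$\operatorname{Im}\int_{-T}^T\eta=(\gamma\wedge\Phi^{-1}\delta\Phi)+\operatorname{Im}\int_0^T\eta_+-\operatorname{Im}\int_0^{-T}\eta_-+o(1).$$
Apply Cauchy's theorem to $\eta$ on the rectangle with vertices $\pm T$ and $\pm T+i\pi$. Apply it also to $\eta_+$ on the right half and to $\eta_-$ on the left half. In the limit we get
$$0=(\gamma\wedge\Phi^{-1}\delta\Phi)+\operatorname{Im}\int_0^{i\pi}(\eta_+-\eta_-)\,dt. \tag{8}$$

*The remaining integral.* Put $E=e^{ta}$, $\epsilon=E^{-1}\delta E$ and $\zeta=\operatorname{Ad}_E(\epsilon+\gamma_1)$. Then
$$\xi_-=\operatorname{Ad}_E(\epsilon+\gamma),\qquad \xi_+=\operatorname{Ad}_g^{-1}(\zeta-u),\qquad \delta b=\operatorname{Ad}_g^{-1}(\delta a+[a,u]).$$
Thus $\eta_+=\operatorname{tr}\big((\zeta-u)\wedge(\delta a+[a,u])\big)$. Using $\epsilon'=\operatorname{Ad}_E^{-1}\delta a$ and $\zeta'=[a,\zeta]+\delta a$, we obtain
$$\eta_+-\eta_-=\operatorname{tr}\big((\gamma_1-\gamma)\wedge\epsilon'\big)-\operatorname{tr}(\zeta'\wedge u)-2\operatorname{tr}(u\wedge\delta a)-\operatorname{tr}(u\wedge[a,u]).$$
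Now $i\pi a=-x$, $\epsilon(0)=0$, $\zeta(0)=\gamma_1$ and $\zeta(i\pi)\in\mathfrak g$. By (4),
$$\operatorname{Im}\int_0^{i\pi}(\eta_+-\eta_-)\,dt=\big((\gamma_1-\gamma)\wedge\epsilon(i\pi)\big)+(\gamma_1\wedge u)+2\omega_0 .$$
Both $\zeta(i\pi)$ and $\xi_-(i\pi)$ lie in $\mathfrak g$. So $\big((\epsilon+\gamma_1)\wedge(\epsilon+\gamma)\big)=0$ at $t=i\pi$, and the first term on the right equals $-(\gamma_1\wedge\gamma)$.

Finally, $\Phi^{-1}\delta\Phi=\operatorname{Ad}_{g_1}^{-1}(u_1-u)$. This gives $(\gamma\wedge\Phi^{-1}\delta\Phi)=\big(\gamma_1\wedge(u_1-u)\big)$. Substituting in (8) proves the lemma. ∎

### 3.4. End of the proof

For $v\in W_0$, write $\gamma=X_1+\beta$ with $X_1\in\mathfrak p$ and $\beta\in\mathfrak g$. By (7),
$$\delta L=X_1L+LX_1+[\beta,L],\qquad \delta\tilde L=X_1\tilde L+\tilde LX_1+[\beta,\tilde L].$$
Subtract from $dR(v)$ the infinitesimal conjugation by $\beta$. The result is the vector $(u_2,X_1)\in W_1$, where $u_2=u_1-\beta+\operatorname{Ad}_{g_1}\beta$. In these terms,
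$$\gamma_1=u_2+\beta+\operatorname{Ad}_{g_1}X_1,\qquad \gamma-u_1=X_1-u_2+\operatorname{Ad}_{g_1}\beta .$$
The terms containing $\beta$ cancel in Lemma 3, leaving
$$2\omega_0=\big(u_2\wedge(X_1+\operatorname{Ad}_{g_1}X_1)\big).$$
By (5), $dR$ therefore induces a symplectic linear map $W_0/(W_0\cap\mathfrak o)\to W_1/(W_1\cap\mathfrak o)$.

This map is onto. Indeed, a vector $(u,X)\in W_1$ satisfies $\delta(L\tilde L^{-1})=[X,L\tilde L^{-1}]$. By (7), its preimage under $dR$ satisfies $\delta e^{-2m}=[Z,e^{-2m}]$ for some $Z\in\mathfrak g^{\mathbb C}$. The differential of $\exp$ is injective at Hermitian matrices, so $\delta m=[Z,m]$. Since $\delta m$ is Hermitian, we may take $Z\in\mathfrak g$. So the preimage lies in $W_0+\mathfrak o$.

By §2, $R$ preserves the brackets of invariant functions at every point. This proves Theorem A. ∎

## 4. Proofs of Theorems D and B

### 4.1. Two preliminaries

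We use the following standard description of singular reduction [SL, OR]. Let $K$ be compact, with moment map $\mu_K$. Let $p$ lie over a leaf $S$, and put $H=K_p$. Near $p$, the set
$$N=\{q:\ K_q=H,\ \mu_K(q)=\mu_K(p)\}$$
is a manifold with $T_qN=(\ker d\mu_K)^H$. The map $N\to S$ is a submersion whose differential has kernel $T_qN\cap\mathfrak k\cdot q$. It pulls the symplectic form of $S$ back to $\omega|_N$. The same statements hold for quasi-Hamiltonian spaces [AMM, HJS].

**Lemma 4.** *Let a compact group $\Gamma$ act on a manifold $B$, and let $f:N\to B$ be smooth. On a dense open subset of $N$, a tangent vector $v$ annihilates $f^*C^\infty(B)^\Gamma$ if and only if $df(v)$ is tangent to the $\Gamma$-orbit.*

*Proof.* In any open subset of $N$, choose a point where the stabilizer of $f$ has least dimension, and then the least number of components. By the slice theorem, $f$ maps a neighbourhood of this point into a single orbit-type stratum. The quotient of that stratum is a manifold. Again by the slice theorem, invariant smooth functions on $B$ provide local coordinates on it. ∎

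### 4.2. Proof of Theorem D

The commutation relations and the completeness of the flows are standard. We prove the rank identity.

(a) Apply Lemma 4 three times: to the inclusion $N\to M$ with group $U$, and to $\mu|_N$ with each of the groups $U$ and $K$. Let $q$ lie in the resulting dense open set, and put
$$C=(\mathfrak u_{\mu(q)})^H\cdot q\subset T_qN .$$

A vector $v\in T_qN$ annihilates $\mathcal H$ exactly when $d\mu(v)$ is tangent to the $U$-orbit. This means that $d\mu(v)$ vanishes on $\mathfrak u_{\mu(q)}$. Since $d\mu(v)$ is $H$-fixed, averaging shows that it suffices to test on $(\mathfrak u_{\mu(q)})^H$. By the moment map equation, the condition is $\omega(C,v)=0$.

A vector $v\in T_qN$ annihilates $\mathcal F$ exactly when
$$v=\alpha\cdot q\quad\text{and}\quad d\mu(v)=\beta\cdot\mu(q)$$
for some $\alpha\in\mathfrak u$ and $\beta\in\mathfrak k$. By averaging we may take $\alpha$ and $\beta$ to be $H$-fixed. Then $\alpha-\beta\in(\mathfrak u_{\mu(q)})^H$. So the condition is $v\in C+(T_qN\cap\mathfrak k\cdot q)$.

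Let $\bar C$ be the image of $C$ in the tangent space of $S$. We have shown that
$$\ker d\mathcal F=\bar C,\qquad \ker d\mathcal H=\bar C^{\,\omega}. \tag{9}$$
Hence $\operatorname{rk}\mathcal H=\dim\bar C$ and $\operatorname{rk}\mathcal F=\dim S-\dim\bar C$.

(b) Let $M$ be the space of flat connections on the cut surface, framed at one point of each of its $k$ boundary circles. By [AMM, §9], $M$ is a quasi-Hamiltonian space for $U=G^k$, whose moment map $\mu$ is given by the boundary holonomies. Regluing amounts to fusing pairs of factors and reducing at the identity in the fused factors. Let $K\subset U$ be the subgroup that is diagonal in those pairs.

The proof of (a) applies, with $U$ in place of $\mathfrak u^*$, for three reasons:

* In the left trivialization, the conjugacy class of $\mu(q)$ has tangent space $\mathfrak u_{\mu(q)}^\perp$.
* For $\alpha\in\mathfrak u_{\mu(q)}$, the moment map equation reads $\omega(\alpha\cdot q,v)=\langle\mu^{-1}d\mu(v),\alpha\rangle$.
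* Fusion changes $\omega$ by a form pulled back through $\mu$, and $d\mu$ vanishes on $C$.

On the leaves in question, the paired holonomies are mutually inverse. So there the $K$-invariant functions of $\mu$ are restrictions of elements of $C^\infty(M)^U$. These elements are the functions on the moduli space of the cut surface. ∎

### 4.3. Proof of Theorem B

By Theorem A it suffices to treat $M_0$. Apply Theorem D(a) with $U=G\times G$, $\mu=(x,-y)$ and $K$ the diagonal. The $U$-invariant functions form $\mathcal H_0$, so the pair obtained is $(\mathcal H_0,\mathcal F_0)$. This proves integrability on every leaf.

**Dimension.** Subscripts will denote centralizers. The $H$-fixed tangent space is $\mathfrak l\times i\mathfrak l$, and $dm$ maps it onto the annihilator of $\mathfrak z$ in $i\mathfrak l$. So $\dim N=\dim\mathfrak l+\dim\mathfrak z$. The fibres of $N\to S$ have dimension $\dim\mathfrak l_m-\dim\mathfrak z$. This gives the formula for $\dim S$.

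**Rank.** Here $C=\{(u,0):u\in\mathfrak l_x\}$. For $\beta\in\mathfrak l$, the vector $\beta\cdot q$ lies in $C$ exactly when $\beta$ commutes with $x$ and $y$. It vanishes exactly when $\beta\in\mathfrak z$. By (9), we have generically
$$\operatorname{rk}\mathcal H_0=\dim\mathfrak l_x-\dim(\mathfrak l_x\cap\mathfrak l_m)+\dim\mathfrak z .$$
It therefore suffices to show that the open conditions
$$\dim\mathfrak l_x\le\operatorname{rank}\mathfrak l,\qquad \dim(\mathfrak l_x\cap\mathfrak l_m)\le\operatorname{rank}\mathfrak l-\operatorname{rank}\mathfrak i \tag{10}$$
hold on a dense subset of $S$. The reverse inequalities are automatic.

Let $G_{\mathfrak l}$ be the identity component of the centralizer of $H$, and let $O$ be the $G_{\mathfrak l}$-orbit of $m$. Any $H$-fixed point near $(g,x)$ whose value of $m$ lies in $O$ is conjugate to a point of $N$. We reach (10) by three arbitrarily small moves among such points.

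Let $\mathfrak t_0$ be a maximal abelian subalgebra of the fixed algebra $\mathfrak l^g$, and let $\mathfrak t$ be its centralizer in $\mathfrak l$. Then $\mathfrak t^g=\mathfrak t_0$ is central in $\mathfrak t$. An automorphism of a nonzero compact semisimple Lie algebra always has a nonzero fixed vector, so $[\mathfrak t,\mathfrak t]=0$. Thus $\mathfrak t$ is a Cartan subalgebra of $\mathfrak l$. Choose $x_0\in i\mathfrak t_0$ with $\mathfrak l_{x_0}=\mathfrak t$.

*Move 1: make $\mathfrak l^g$ abelian.* Let $p_j:i\mathfrak l\to\mathfrak l$ be the gradients of the basic invariant polynomials. The elements $p_j(x)$ commute with $x$, and they span $\mathfrak l_x$ when $x$ is regular. For real parameters $r_j$ and $s$, consider
$$(g_{r,s},\ x+sx_0),\qquad g_{r,s}=\exp\Big(\sum_j r_j\,p_j(x+sx_0)\Big)\,g .$$
These points are $H$-fixed and all have the same $m$.

For generic $w\in\mathfrak t_0$, the fixed algebra of $e^wg$ is $\mathfrak t_0$, as one sees on the weight spaces of $\mathfrak t_0$. Since $\mathfrak l_{x+sx_0}\to\mathfrak t$ as $s\to\infty$, the elements $g_{r,s}$ come arbitrarily close to $e^wg$. So $\dim\mathfrak l^{g_{r,s}}\le\dim\mathfrak t_0$ for some $(r,s)$. By analyticity, this holds for a dense set of $(r,s)$.

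On the other hand, by the slice theorem every element of $G_{\mathfrak l}\,g$ near $g$ is $G_{\mathfrak l}$-conjugate into $\exp(\mathfrak l^g)g$, hence into $\exp(\mathfrak t_0)g$. Its fixed algebra therefore contains a conjugate of $\mathfrak t_0$. So $\mathfrak l^{g_{r,s}}$ is abelian for generic small $(r,s)$. Move to such a point and choose $\mathfrak t_0,\mathfrak t,x_0$ anew. Now $\mathfrak l^g=\mathfrak t_0$.

*Move 2: make $\mathfrak t\cap\mathfrak l_m$ minimal.* The image of $\operatorname{Ad}_g^{-1}-1$ on $i\mathfrak l$ is $\mathfrak t_0^\perp$. So, by changing $x$ slightly, we can move $m$ to any nearby point of $Z=O\cap\mathfrak t_0^\perp$.

Suppose $\beta\in\mathfrak t_0$ commutes with $m$. Then $[\beta,x]$ is fixed by $g$ and orthogonal to $\mathfrak t_0$, so it is zero. Thus $\beta\in\mathfrak z$. Since $\mathfrak z$ acts trivially on $O$, the set $Z$ is, near $m$, a regular level of the moment map of $\mathfrak t_0/\mathfrak z$. It is therefore a coisotropic submanifold of $O$.

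Move $m$ to a point near which its stabilizer in $\mathfrak t$ is constant along $Z$. Let $\beta$ lie in this stabilizer. Its fixed set in $O$ is a symplectic submanifold containing a coisotropic submanifold, so it has an open component. Hence $\beta$ commutes with all of $O$, and so with $\mathfrak i$. This gives
$$\dim(\mathfrak t\cap\mathfrak l_m)=\operatorname{rank}\mathfrak l-\operatorname{rank}\mathfrak i.$$

*Move 3.* Replace $x$ by $x+sx_0$, which does not change $m$. For all but finitely many $s$, the two dimensions in (10) are at most their values with $x_0$ in place of $x$. This proves (10), and hence the rank formula.

**The Liouville case.** The difference $\dim S-2\operatorname{rk}\mathcal H_0$ is the sum of $\dim[\mathfrak s,m]-2\operatorname{rank}\mathfrak s$ over the simple ideals $\mathfrak s\subset\mathfrak i$.

Take the component of $m$ in $i\mathfrak s$ to be dominant, and let $\alpha$ be a simple root not vanishing on it. The number of positive roots not vanishing on $m$ is $\frac12\dim[\mathfrak s,m]$. Summing simple roots along the paths that start at $\alpha$ in the Dynkin diagram gives $\operatorname{rank}\mathfrak s$ such roots.

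If there are no others, then the highest root is one of these sums, and all other simple roots vanish on $m$. This says that $\mathfrak s$ has type $A_k$ and the orbit is $\mathbb{CP}^k$. The converse is clear. ∎

## 5. Proof of Theorem C

### 5.1. Isospectral pencils

Let $P$ be a smooth map from a manifold $Z$ into one conjugacy class of diagonalizable matrices. Denote the pullback of the Kirillov–Kostant form by
$$\kappa[P](v,v')=\operatorname{tr}(P[\alpha,\alpha']),\qquad\text{where } dP(v)=[\alpha,P],\quad dP(v')=[\alpha',P].$$

**Proposition 5.** *Let $P,Q$ be smooth maps from $Z$ to the Hermitian matrices. Suppose that, for every $z$, the characteristic polynomial of $P+zQ$ is constant on $Z$. Then*
$$\kappa[P+zQ]=\kappa[P]+z\,\kappa[Q]\qquad\text{for all real }z.$$

The spectral curve may be singular, reducible or non-reduced. This is what allows us to treat every leaf.

*Proof.* Let $\chi(z,\lambda)$ be the square-free part of the characteristic polynomial. It annihilates $P+zQ$ for real $z$, hence for all $z$.

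Outside a finite set of $z\in\mathbb C$, the roots $\lambda_j(z)$ of $\chi$ are simple. There $P+zQ$ is diagonalizable, and its eigenprojections $\Pi_j$ are given by Lagrange interpolation. We may take $\alpha=\sum_jd\Pi_j\,\Pi_j$. So $k(z)=\kappa[P+zQ]$ is single-valued and holomorphic off this finite set.

*Claim.* For each $z_0\in\mathbb C$, there is a dense open subset of $Z$ on which $k(z)$ has a finite limit as $z\to z_0$. If $z_0$ is real, the limit is $\kappa[P+z_0Q]$.

To prove the claim, substitute $z=z_0+s^r$, with $r$ chosen so that the $\lambda_j$ are holomorphic in $s$. For $s\neq0$, let $V_j$ be the image of $\Pi_1+\dots+\Pi_j$, and let $d_j=\dim V_j$. The Plücker line of $V_j$ is the image of the rank-one operator $\bigwedge^{d_j}(\Pi_1+\dots+\Pi_j)$.

This operator is a Laurent series in $s$, with coefficients smooth on $Z$ and with pole order bounded independently of the point of $Z$. Its order at $s=0$ is locally constant on a dense open subset of $Z$. On that subset, dividing by the leading power of $s$ shows that the flag $(V_j)$ extends smoothly to $s=0$. Locally we can therefore write
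$$P+zQ=BTB^{-1},$$
where $B$ is invertible and smooth, including at $s=0$, and $T$ is block upper triangular with scalar diagonal blocks $\lambda_j(s)$.

Let $d$ be the differential along $Z$, and put $\theta=B^{-1}dB$. Then $dT$ takes values in the space $\mathfrak n$ of strictly block upper triangular matrices.

Suppose that $s\ne0$, or that $s=0$ and $z_0$ is real. Then $T$ is diagonalizable and stays in one conjugacy class along $Z$. Hence $dT$ takes values in $\mathfrak n\cap[\mathfrak{gl},T]=[\mathfrak n,T]$. Write $dT=[\nu,T]$ with $\nu\in\mathfrak n$, and take $\alpha=B(\theta+\nu)B^{-1}$. Since $\operatorname{tr}(T[\mathfrak n,\mathfrak n])=0$, we get
$$\kappa[P+zQ](v,v')=\operatorname{tr}\big(T[\theta(v),\theta(v')]\big)-\operatorname{tr}(dT\wedge\theta)(v,v').$$
The right side is continuous at $s=0$. This proves the claim.

So, on a dense open subset of $Z$, the function $k$ extends to an entire function that equals $\kappa[P+zQ]$ for all real $z$. Applying the claim to the pencil $Q+wP$ at $w=0$ gives
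$$k(z)/z=\kappa[Q+P/z]\to\kappa[Q]\qquad(z\to\infty).$$
By Liouville's theorem, $k(z)-z\kappa[Q]$ is constant. Its value at $0$ is $\kappa[P]$. The identity extends to all of $Z$ by continuity. ∎

### 5.2. Proof of part (a)

By Theorem A it suffices to treat $M_0$.

**Commutativity.** Let $A$ be the gradient of an invariant polynomial at $x+zm$, and $B$ the gradient of another at $x+wm$. By (6), the bracket of the two corresponding functions is
$$\big((1-z)(1-w)x-zw\,y\ \big|\ [A,B]\big).$$
Now $A$ commutes with $x+zm$ and $B$ commutes with $x+wm$, so $[A,B]$ is orthogonal to both. If $z\neq w$, it is therefore orthogonal to $x$ and $y$, and the bracket vanishes. The case $z=w$ follows by continuity.

**Isotropy.** Let $Z\subset S$ be a submanifold on which $\mathcal G_0$ is constant. Lift it locally to $N$, where $m$ is constant. Proposition 5 with $P=x$ and $Q=m$ gives $\kappa[y]=\kappa[x]$.

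Along $Z$ the element $x$ stays in one $G$-orbit, so $\delta x=[\alpha,x]$ with $\alpha\in\mathfrak g$. Then $\delta y=[\operatorname{Ad}_g^{-1}(\alpha-u),y]$. Using (4), we find
$$\omega_0(v,v')=(x|[\alpha,\alpha'])-(x|[\alpha-u,\alpha'-u'])=\operatorname{Im}(\kappa[x]-\kappa[y])(v,v')=0 .$$

**Rank.** Put $d=\frac12\dim S$. The rank of $\mathcal G_0$ is locally constant on a dense open subset of $S$. There the level sets are isotropic submanifolds, so the rank is at least $d$. By commutativity it is at most $d$.

**Tori.** Finitely many generators of $\mathcal G_0$ define a semialgebraic map $J$ from $M_0/G$ to a Euclidean space. It is proper, because $\operatorname{tr}x^2\in\mathcal G_0$.

The set $\bar S\setminus S$ is a finite union of leaves of smaller dimension, so its image under $J$ has dimension less than $d$. The same holds for the image of the set of points of $S$ where the rank is less than $d$. Let $\Delta$ be the closure of the union of these two images.

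By isotropy, all fibres of $J|_S$ have dimension at most $d$. Hence $S\cap J^{-1}(\Delta)$ is closed in $S$ and has dimension less than $2d$. Outside this set, the fibres in $S$ are compact and regular. Their components are tori by the Liouville–Arnold theorem. ∎

### 5.3. Proof of part (b)

**Commutativity.** A differential $\operatorname{tr}(A\,\delta L)$, with $A$ Hermitian, corresponds in (6) to $\alpha=i(AL+LA)$ modulo scalars. Then $\tau\alpha=i[L,A]$. So the bracket of $\operatorname{tr}(L+z\tilde L)^j$ and $\operatorname{tr}(L+w\tilde L)^k$ is
$$-\operatorname{Im}\operatorname{tr}\big((L^2-zw\tilde L^2)[A,B]\big),$$
where $A=j(L+z\tilde L)^{j-1}$ and $B=k(L+w\tilde L)^{k-1}$. We have
$$(w-z)(L^2-zw\tilde L^2)=w(L+z\tilde L)^2-z(L+w\tilde L)^2 .$$
Each square on the right is trace-orthogonal to $[A,B]$. So the bracket vanishes for $z\ne w$, and by continuity for $z=w$.

**Rank.** Consider a point of $S$ where the rank of these polynomials is locally constant and (10) holds. Let $Z$ be a small connected piece of their level set through it. We must show that $\dim Z\le\frac12\dim S$.

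Lift $Z$ to $R(N)$ and sweep it by $G_{\mathfrak l}$. This gives a connected manifold $\tilde Z$ of $H$-fixed points, with
$$\dim\tilde Z=\dim Z+\dim\mathfrak l-\dim\mathfrak z .$$
Put $P=\tilde L^{-1}$ and $Q=\tilde L^{-1/2}L\tilde L^{-1/2}$. On $\tilde Z$, the polynomial
$$\det(\lambda+P+zQ)=\det(\lambda\tilde L+1+zL)$$
is constant. Proposition 5 therefore gives
$$\kappa[P]+\kappa[Q]-\kappa[P+Q]=0. \tag{11}$$

Let $\mathcal A$ be the matrix algebra commuting with $H$. Its unitary group has Lie algebra $\mathfrak l\oplus i\mathbb R$. Each of $P$, $Q$ and $P+Q$ lies in $\mathcal A$ and has constant spectrum, so it stays in one orbit of this unitary group.

The orbits of $P$ and $P+Q$ have dimension at most $\dim\mathfrak l-\operatorname{rank}\mathfrak l$. By (7), $Q$ is conjugate to $e^{-2m}$ by the matrix $\tilde L^{-1/2}c$, which lies in $\mathcal A$ by equivariance. So the orbit of $Q$ has dimension $\dim[\mathfrak l,m]$.

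By (11), the map $(P,Q,P+Q)$ is isotropic in the product of these three symplectic orbits, with the sign reversed on the last. Its rank is therefore at most
$$\dim\mathfrak l-\operatorname{rank}\mathfrak l+\tfrac12\dim[\mathfrak l,m].$$
A vector in the kernel of its differential has $\delta L=\delta\tilde L=0$, so it equals $(u,0)$ with $u\in\mathfrak l_x$. By (10), the kernel has dimension at most $\operatorname{rank}\mathfrak l$.

Hence $\dim\tilde Z\le\dim\mathfrak l+\frac12\dim[\mathfrak l,m]$. By Theorem B,
$$\dim Z\le\dim\mathfrak z+\tfrac12\dim[\mathfrak l,m]=\tfrac12\dim S .\qquad∎$$

## References

* [Al] A. Alekseev, *On Poisson actions of compact Lie groups on symplectic manifolds*, J. Differential Geom. 45 (1997), 241–256.
* [AM] A. Alekseev, A. Malkin, *The hyperbolic moduli space of flat connections and the isomorphism of symplectic multiplicity spaces*, arXiv:dg-ga/9603017.
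* [AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998), 445–495.
* [AMW] A. Alekseev, E. Meinrenken, C. Woodward, *Linearization of Poisson actions and singular values of matrix products*, arXiv:math/0012112.
* [AR] S. Arthamonov, N. Reshetikhin, *Superintegrable systems on moduli spaces of flat connections*, Comm. Math. Phys. 386 (2021), 1337–1381.
* [BJ] A. Bolsinov, B. Jovanović, *Noncommutative integrability, moment map and geodesic flows*, Ann. Global Anal. Geom. 23 (2003), 305–322.
* [CJRX] Z. Chen, K. Jiang, N. Reshetikhin, H. Xiao, *Superintegrability of stratified symplectic spaces*, arXiv:2609.01953.
* [F] L. Fehér, *Poisson–Lie analogues of spin Sutherland models revisited*, arXiv:2402.02990.
* [F2] L. Fehér, *Collective superintegrable systems from the Guillemin–Sternberg torus action*, arXiv:2608.01878.
* [FF] L. Fehér, M. Fairon, *Integrable systems from Poisson reductions of generalized Hamiltonian torus actions*, arXiv:2507.12051.
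* [Gi] V. Ginzburg, *The global nilpotent variety is Lagrangian*, Duke Math. J. 109 (2001), 511–519.
* [Hi] N. Hitchin, *Frobenius manifolds*, in *Gauge Theory and Symplectic Geometry*, Kluwer, 1997.
* [HJS] J. Hurtubise, L. Jeffrey, R. Sjamaar, *Group-valued implosion and parabolic structures*, Amer. J. Math. 128 (2006), 167–214.
* [Kr] I. Krichever, *Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations*, Mosc. Math. J. 2 (2002), 717–752.
* [LN] L.-C. Li, Z. Nie, *Liouville integrability of a class of integrable spin Calogero–Moser systems and exponents of simple Lie algebras*, arXiv:1007.3898.
* [MZ] G. Ma, J. Zhang, *Stratified superintegrability of spin Calogero–Moser–Sutherland systems*, arXiv:2611.01002.
* [OR] J.-P. Ortega, T. Ratiu, *Momentum Maps and Hamiltonian Reduction*, Birkhäuser, 2004.
* [Re] N. Reshetikhin, *Degenerate integrability of spin Calogero–Moser systems and the duality with the spin Ruijsenaars systems*, Lett. Math. Phys. 63 (2003), 55–71.
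* [SL] R. Sjamaar, E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. 134 (1991), 375–422.
* [Sp] D. Speyer, *Horn's problem, Vinnikov curves, and the hive cone*, Duke Math. J. 127 (2005), 395–427.
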